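\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{coro}[theor]{Corollary}
\newenvironment{pf}{{\it Proof.}}{\hfill $\square$\\}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\numberwithin{equation}{section}

\title{\bf Harmonic functions on $\mathbb{R}$-covered foliations with metrics of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A compact foliated manifold with Riemannian leaves has the {\em Liouville property} when its continuous leafwise harmonic functions are constant on leaves. Fenley, Feres and Parwani asked whether all $\mathbb{R}$-covered foliations have this property. We prove that they do if the metric has bounded transverse variation at the compact leaves. This covers every smooth $\mathbb{R}$-covered foliation with a smooth or Lipschitz metric, whatever its curvature. In general the answer is negative: we construct a smooth counterexample with negatively curved leaves whose metric is H\"older continuous of every exponent less than one. The positive result comes from a theorem on the Brownian motion near a compact leaf of an arbitrary codimension-one foliation.
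\end{abstract}

\section{Introduction}

Let $\mathcal{F}$ be a continuous codimension-one foliation of a compact connected manifold $M$, with $\partial M$ empty or a union of leaves. The leaves carry Riemannian metrics, and we always assume that the leafwise derivatives of the metric up to order two are continuous in foliation charts. A function is {\em leafwise harmonic} if it is continuous on $M$ and harmonic on each leaf, and $(M,\mathcal{F})$ has the {\em Liouville property} if each such function is constant on each leaf. The foliation is $\mathbb{R}$-{\em covered}, or $I$-{\em covered}, if its lift to the universal cover of $M$ has leaf space homeomorphic to $\mathbb{R}$, or to $I=[0,1]$.

The following results form the background of this article.
\begin{enumerate}
\item The Liouville property can fail. Feres and Zeghib \cite{FZ} gave an example in codimension two, and Deroin and Kleptsyn \cite{DK} gave one in codimension one, which is not $\mathbb{R}$-covered. The paper \cite{DK} also describes all leafwise harmonic functions of a $C^1$ codimension-one foliation without transverse invariant measures. That hypothesis excludes compact leaves.
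\item Fenley, Feres and Parwani \cite{FFP} proved the Liouville property for $\mathbb{R}$-covered foliations without compact leaves. Their main theorem gives it for foliated circle and interval bundles over a closed negatively curved manifold, when the metric on the leaves is lifted from the base. They asked whether it holds for all $\mathbb{R}$-covered and $I$-covered foliations.
\item Matsumoto \cite{M} removed the curvature hypothesis. He proved the Liouville property for {\em transversely isometric} foliations, those admitting a transverse one-dimensional foliation whose holonomy preserves the leafwise metric. These are $\mathbb{R}$-covered. To our knowledge this is the strongest earlier result on the question.
\item For group actions on the interval there is an analogous theorem of Feres and Ronshausen \cite{FR}. Deroin, Kleptsyn, Navas and Parwani \cite{DKNP} showed that symmetric random walks by homeomorphisms of the line, without a global fixed point, oscillate between the two ends.
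\end{enumerate}

In the arguments of \cite{FFP,M,DKNP} a single random path drives the motion on all leaves, or orbits, at once. The transverse order is then preserved, and the probability of escaping to one side is a monotone function. This mechanism is lost as soon as the metric changes from leaf to leaf.

We allow the metric to change. We say that it has {\em bounded variation at the compact leaves} if, near each compact leaf, the metric $g_t$ of the plaque with transverse coordinate $t$ is a function of $t$ of bounded variation for the uniform norm. The precise definition is in section \ref{collars}. It puts no condition on the holonomy, and none on the metric away from the compact leaves.

\begin{theor}\label{main}
Let $(M,\mathcal{F})$ be $\mathbb{R}$-covered or $I$-covered. If the metric has bounded variation at the compact leaves, then $(M,\mathcal{F})$ has the Liouville property.
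\end{theor}

The main theorems of \cite{FFP} and \cite{M} are the case in which the variation is zero. The theorem also settles the question in the smooth category.

\begin{coro}\label{smooth}
A smooth $\mathbb{R}$-covered or $I$-covered foliation has the Liouville property for every smooth metric on $T\mathcal{F}$, and more generally for every leafwise metric that is Lipschitz on $M$.
\end{coro}

We deduce theorem \ref{main} from the first of the next two results. Neither assumes anything about the leaf space.

\begin{theor}\label{general}
Suppose that the metric of $(M,\mathcal{F})$ has bounded variation at the compact leaves. If a leafwise harmonic function $f$ is not constant on a leaf $L$, then $\overline{L}$ contains two non-compact leaves on which $f$ is constant, with values $\inf_L f$ and $\sup_L f$.
\end{theor}

Thus the Liouville property holds whenever no leaf closure contains two non-compact leaves with disjoint closures.

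\begin{theor}\label{brown}
Suppose that the metric of $(M,\mathcal{F})$ has bounded variation at the compact leaves, and let $K$ be a compact leaf. For every $p\notin K$, the leafwise Brownian motion starting at $p$ converges to $K$ with probability zero.
\end{theor}

Some transverse regularity is necessary. The next theorem shows that the question of \cite{FFP}, which allows merely continuous metrics, has a negative answer. It also shows that ``Lipschitz'' cannot be weakened to ``H\"older'' in corollary \ref{smooth}, even in negative curvature.

\begin{theor}\label{example}
Let $\Sigma$ be a closed oriented hyperbolic surface and $0<\varepsilon<1$. There exist a $C^\infty$ foliation of $M=\Sigma\times I$, transverse to the $I$-fibers and tangent to $\partial M$, and a metric on its leaves, such that:
\begin{enumerate}
\item the metric is H\"older on $M$ of every exponent less than $1$, it is $C^\infty$ in the interior of $M$, and all its leafwise derivatives are continuous on $M$;
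\item the curvature of the leaves lies in $[-1-\varepsilon,-1+\varepsilon]$;
\item some leafwise harmonic function is non-constant on every interior leaf.
\end{enumerate}
This foliation is $I$-covered. Its double is a smooth $\mathbb{R}$-covered foliation of $\Sigma\times S^1$ without the Liouville property.
\end{theor}

Here is an outline of the proof of theorem \ref{main}.
\begin{itemize}
\item The problem is to show that Brownian motion leaves a collar of a compact leaf $K$ almost surely. If it stays with probability $\Phi>0$, the Green function $G$ of the collar has flux $\Phi$ towards $K$ (section \ref{green}).
\item Summing $G$ along the fibers of the collar gives a function $u$. It is monotone on fibers by construction, so no comparison of Brownian motions on different leaves is needed. We use it as a transverse coordinate $z$, which tends to infinity at $K$ (section \ref{coordinate}).
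\item Let $E(z)$ be the integral over $K$ of the squared slope of the leaves at height $z$. The flux makes $E$ decrease at the rate $2\Phi$, up to an error controlled by the variation of the metric. Since $E\geq 0$, we get $\Phi=0$ (section \ref{energy}).
\item Optional stopping then gives theorem \ref{general}, and an argument in the leaf space gives theorem \ref{main} (section \ref{end}).
\end{itemize}

The use of the distribution function of a measure as a coordinate is borrowed from \cite{DKN,DKNP}, and is close to the harmonic straightening of \cite{FFP}. The quantity $E$ is a relative of the area that appears in the study of symmetric random walks in \cite{DKN,DKNP}. What we add is the use of the Green function and its flux, and an estimate that tolerates a varying metric. Theorem \ref{example} is proved in sections \ref{construction} and \ref{barrier}, by a two-scale expansion of the kind used in homogenization \cite{BLP}.

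The holonomy of our example is infinitely tangent to the identity at the boundary. We do not know whether a real-analytic $\mathbb{R}$-covered foliation can fail to have the Liouville property for some continuous metric.

\section{Harmonic functions and Brownian motion}\label{background}

We list the standard facts that will be used; see \cite{GT} for the elliptic estimates and \cite{Ga,C2,CC} for Brownian motion on foliations. Since $M$ is compact, the leaves are complete and have uniformly bounded geometry. We write $\grad$, $\langle\cdot,\cdot\rangle$ and $\Delta$ for the gradient, metric and Laplacian of the leaves. Brownian motion $B_t$ is normalized to have generator $\Delta$, and $P^p$, $E^p$ refer to the starting point $p$.

\begin{enumerate}
\item {\em Maximum principle.} A harmonic function that attains its maximum or minimum on a leaf is constant on that leaf.
\item {\em Gradient estimate.} For each $r>0$ there is $C$ such that $|\grad G(q)|\leq C\,G(q)$ whenever $G\geq 0$ is harmonic on the leafwise ball of radius $r$ about $q$. Integration along paths gives the Harnack inequality.
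\item {\em Stokes' theorem} \cite{Gaf}. If $Z$ is a $C^1$ vector field on a leaf, and $|Z|$ and $\dv Z$ are integrable, then $\int\dv Z=0$.
\item {\em Lower bound.} Given $r,R>0$ there is $c>0$ such that, under $P^q$, the point $B_1$ lies with probability at least $c$ in any given leafwise ball of radius $r$ centered within leafwise distance $R$ of $q$.
\item {\em Diffusion semigroup.} If all leafwise derivatives of the metric are continuous, the operators $D_tw(p)=E^p[w(B_t)]$ preserve $C(M)$. A bounded Borel function fixed by all $D_t$ is harmonic on each leaf. This is needed only for theorem \ref{example}.
\end{enumerate}

\section{Collars of compact leaves}\label{collars}

We may assume that $\mathcal{F}$ is transversely oriented. If it is not, the bounded variation condition is understood on the double cover that orients it, and theorems \ref{general} and \ref{brown} descend from that cover.

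A {\em collar} of a compact leaf $K$ is a compact one-sided neighborhood $N$ of $K$ together with a homeomorphism $(\pi,\eta):N\to K\times[0,1]$, where $K=\{\eta=0\}$ and $\pi|_K$ is the identity. We require the fibers of $\pi$ to be transverse to $\mathcal{F}$, in the sense that $\{\eta<1\}$ is covered by {\em boxes}. A box is a foliation chart $D\times J$ in which $D$ is a ball in $K$, the plaques are the sets $D\times\{t\}$, the map $\pi$ is the projection to $D$, and $t$ increases with $\eta$. Boxes will always be taken relatively compact in larger boxes. The metric of the plaque $D\times\{t\}$ is viewed as a metric $g_t$ on $D$.

The metric has {\em bounded variation at the compact leaves} if each side of each compact leaf $K$ has a collar in which $K$ is covered by finitely many boxes $D\times[0,\epsilon]$, with $D\times\{0\}\subset K$, such that
$$\sup_{0=t_0<\dots<t_k=\epsilon}\ \sum_{i=1}^k\ \sup_{x\in D}|g_{t_i}(x)-g_{t_{i-1}}(x)|<\infty .$$
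The condition passes to smaller boxes and to the thinner collars $\{\eta\leq c\}$, and does not depend on the parametrization of $t$.

For the foliated bundles of \cite{FFP} and the transversely isometric foliations of \cite{M}, the given transverse foliation provides collars in which $g_t$ does not depend on $t$. If $\mathcal{F}$ is smooth and the metric is Lipschitz, a smooth tubular neighborhood provides collars in which $g_t$ is Lipschitz in $t$. So corollary \ref{smooth} is a special case of theorem \ref{main}.

The following alternative is well known.

\begin{lem}\label{alternative}
For a collar $N$ of $K$, one of the following holds:
\begin{enumerate}
\item[(a)] $K$ is a limit of other compact leaves that are sections of $\pi$. In this case no other leaf accumulates on $K$ from the side of $N$.
\item[(b)] After $N$ is replaced by a thinner collar, every leaf that meets $N\setminus K$ is non-compact and is not contained in $N$.
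\end{enumerate}
\end{lem}
\begin{pf}
Identify one fiber with $[0,1]$ by means of $\eta$. Let $H_1,\dots,H_k$ be the holonomy maps of a symmetric generating set of $\pi_1(K)$. They are defined on some $[0,\epsilon]$, are increasing, and fix $0$.

Suppose that their common fixed points accumulate at $0$. Cover $K$ by finitely many boxes. The transitions between them are given by the holonomies of finitely many loops, each of which agrees near $0$ with a word in the $H_i$. Hence the plaques corresponding to a small enough common fixed point fit together into a section of $\pi$. These sections separate $N$ and cannot be crossed by other leaves. This is (a).

Otherwise, after decreasing $\epsilon$, we have $\min_iH_i(t)<t<\max_iH_i(t)$ on $(0,\epsilon]$. Iterating these two continuous maps shows that the leaf through any $t\in(0,\epsilon]$ accumulates on $K$, so is not compact, and contains a point of the fiber above $\epsilon$. Take $c<\epsilon$ so small that every leaf meeting $\{0<\eta\leq c\}$ passes through $(0,\epsilon]$. Then $\{\eta\leq c\}$ satisfies (b).
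\end{pf}

The next three sections prove the following statement.

\begin{propo}\label{exit}
Let $N$ be a collar as in lemma \ref{alternative}(b), in which the metric has bounded variation. Let $\tau$ be the first time at which $B_t$ reaches $\{\eta=1\}$. Then $P^p(\tau<\infty)=1$ for every $p\in N\setminus K$.
\end{propo}

\section{The Green function and its flux}\label{green}

Fix $N$ as in proposition \ref{exit} and a point $p$ with $0<\eta(p)<1$. Put
$$\Phi=P^p(\tau=\infty).$$

\begin{lem}\label{occupation}
For every compact $Y\subset N\setminus K$, the expected time spent in $Y$ before $\tau$ is finite.
\end{lem}
\begin{pf}
Each point of $Y$ is joined within its leaf to the open set $M\setminus N$. By compactness and continuity of holonomy, there are $r,R>0$ such that the leaf of each $q\in Y$ contains a ball of radius $r$, disjoint from $N$, centered within distance $R$ of $q$. By fact 4 of section \ref{background}, $P^q(\tau\leq1)\geq c>0$ on $Y$.

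Let $T$ be the supremum, over all starting points in $N\setminus K$, of the expected time spent in $Y$ before $\min(t,\tau)$. The strong Markov property at the first visit to $Y$ gives $T\leq 1+(1-c)T$. So $T\leq 1/c$, independently of $t$.
\end{pf}

Let $\Omega$ be the leafwise component containing $p$ of the intersection of the leaf of $p$ with $\{0<\eta<1\}$. Let $G$ be the Green function of $\Omega$ with pole $p$, so that
$$E^p\int_0^\tau w(B_t)\,dt=\int_\Omega w\,G\,d\mathrm{vol}\qquad(w\geq0).$$
It is positive and harmonic on $\Omega\setminus\{p\}$, and we extend it by zero to the rest of $N$. By lemma \ref{occupation}, $G$ is integrable on $\Omega\cap Y$ for every compact $Y\subset N\setminus K$.

Set $a=\eta(p)/4$. Leafwise balls of some fixed radius about points of $\{0<\eta\leq 3a\}$ stay in $\{0<\eta<1\}$ and avoid $p$. Therefore
\begin{equation}\label{harnack}
|\grad G|\leq C\,G\qquad\text{on }\{0<\eta\leq3a\}.
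\end{equation}
Choose $\beta:N\to[0,1]$, continuous together with its first two leafwise derivatives, such that $\beta=1$ on $\{\eta\leq a\}$ and $\beta=0$ on $\{\eta\geq2a\}$.

\begin{lem}\label{flux}
Let $F$ be a bounded $C^1$ function on $\Omega$ with bounded gradient. Suppose that $F=0$ where $\eta\geq2a$, and that $F=1$ where $\eta\leq c$, for some $c>0$. Then
$$\int_\Omega\langle\grad G,\grad F\rangle\,d\mathrm{vol}=-\Phi .$$
\end{lem}
\begin{pf}
Since $\beta$ vanishes at $p$ and on $\{\eta=1\}$, Dynkin's formula gives
$$P^p(\tau>t)-E^p[1-\beta(B_t);\,\tau>t]=E^p\int_0^{\min(t,\tau)}\Delta\beta(B_s)\,ds .$$
By lemma \ref{occupation} the right side tends to $\int_\Omega G\Delta\beta$. By the same lemma the second term on the left is an integrable function of $t$, so it tends to zero along some sequence $t\to\infty$. Thus $\int_\Omega G\Delta\beta=\Phi$.

The vector field $Z=G\grad\beta-(\beta-F)\grad G$ is supported in $\Omega\cap Y$ for a compact $Y\subset\{0<\eta\leq 2a\}$. It extends by zero to a $C^1$ field on the whole leaf, and
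$$\dv Z=G\Delta\beta+\langle\grad G,\grad F\rangle .$$
By (\ref{harnack}), both $|Z|$ and $|\dv Z|$ are bounded on $Y$ by a multiple of $G$. Stokes' theorem now gives the result.
\end{pf}

\section{A transverse coordinate}\label{coordinate}

In this section and the next we assume, for a contradiction, that $\Phi>0$.

We use $\pi$ to identify the tangent spaces of the leaves with those of $K$. The symbols $\nabla$, $\cdot$ and $dx$ refer to the metric of $K$. In a box,
$$\langle\grad v,\grad w\rangle\,d\mathrm{vol}=A\nabla v\cdot\nabla w\,dx,$$
where $A(q)$ is a positive symmetric endomorphism of $T_{\pi(q)}K$. It is continuous in $q$ and is the identity on $K$. As a smooth function of the metric, it has bounded variation in the sense of section \ref{collars}.

Put $h=\beta G$. Say that $q'$ is {\em above} $q$ if $\pi(q')=\pi(q)$ and $\eta(q')>\eta(q)$. For $q\in N\setminus K$ define
$$u(q)=\sum_{q'\text{ above }q}h(q').$$
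The sum is countable, since $\Omega$ meets each fiber in a countable set.

\begin{lem}\label{u}
The function $u$ is $C^1$ on leaves, and $\nabla u(q)=\sum_{q'\text{ above }q}\nabla h(q')$. The functions $h$, $u$ and $\sum_{q'\text{ above }q}|\nabla h(q')|$ are bounded on compact subsets of $N\setminus K$. Moreover, $u(q)\to\infty$ uniformly as $\eta(q)\to0$.
\end{lem}
\begin{pf}
Consider a box contained in $\{\eta<3a\}$. By (\ref{harnack}), the values of $G$ on a plaque are comparable to its integral over that plaque, with constants independent of the plaque. Also $h+|\nabla h|\leq C G$. If the box stays away from $K$, then $G$ is integrable on it, and so
$$\sum_t\sup_{x}\big(h(x,t)+|\nabla h(x,t)|\big)<\infty .$$
If $0<\eta(q)\leq 2a$, the part of the fiber from $q$ up to height $2a$ lies in the interior of such a box. Above that height $h$ vanishes. This proves the first two assertions.

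Since $\Phi>0$, we have $\int_\Omega G=E^p[\tau]=\infty$. Cover $K$ by finitely many boxes $D\times[0,\epsilon]$ contained in $\{\eta\leq a\}$. By lemma \ref{occupation}, the integral of $G$ over at least one of them is infinite. By the comparability above, the sum of $h$ over the fiber of $x\in D$ is infinite if and only if the integral over the box is infinite. As $K$ is connected, the sum is infinite on every fiber. Finally, if $x_D$ is the center of $D$, then
$$u(x,t)\geq c\sum_{t<t'\leq\epsilon}G(x_D,t'),$$
and the right side tends to infinity as $t\to0$.
\end{pf}

To each $q$ with $h(q)>0$ attach the interval
$$I(q)=[u(q),u(q)+h(q)).$$
The intervals attached to the points of one fiber are disjoint. Those attached to points above $q$ lie in $[0,u(q))$ and have total length $u(q)$. Hence, for each $x\in K$, the intervals of the fiber of $x$ cover almost all of $[0,\infty)$. For $\pi(q)=x$ and $z\in I(q)$ put
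$$b(x,z)=\frac{\nabla h(q)}{h(q)},\qquad A(x,z)=A(q),$$
and for all $z\geq0$ put
$$\xi(x,z)=\int_0^zb(x,z')\,dz' .$$
By lemma \ref{u}, $\xi$ is absolutely continuous in $z$ and bounded on each $K\times[0,y]$. Since $h\geq0$, its gradient vanishes wherever $h$ does. Therefore
\begin{equation}\label{slope}
\xi\big(\pi(q),u(q)+\theta h(q)\big)=\nabla u(q)+\theta\nabla h(q)\qquad(q\in N\setminus K,\ 0\leq\theta\leq1).
\end{equation}
So $\xi$ is the slope of the leaves in the coordinates $(x,z)$, once each point $q$ has been opened up into the interval $I(q)$.

We now make four choices, in this order.
\begin{enumerate}
\item Take $C_0>0$ with $|\nabla G|\leq C_0G$ on $\{0<\eta\leq3a\}$.
\item Cover $K$ by finitely many boxes $D_j\times[0,\epsilon_j]\subset\{\eta\leq a\}$ of bounded variation. Take the balls $D_j$ so small that the Poincar\'e inequality
\begin{equation}\label{poincare}
C_0\|w-\overline{w}\|_{L^2(D_j)}\leq\tfrac12\|\nabla w\|_{L^2(D_j)}
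\end{equation}
holds for Lipschitz $w$, where $\overline w$ is the mean of $w$ on $D_j$.
\item Let $\lambda_j$ be the variation measure on $[0,\epsilon_j]$ of the path $t\mapsto A|_{D_j\times\{t\}}$, for the supremum of the operator norm. It is finite, and has no atoms because the path is continuous. Decrease the $\epsilon_j$ until
\begin{equation}\label{small}
\sum_j\lambda_j([0,\epsilon_j])\leq\tfrac18 .
\end{equation}
\item Take $z_0$ so large that every $q$ with $u(q)+h(q)\geq z_0$ has $\eta(q)<a$ and lies in $D_j\times(0,\epsilon_j]$ whenever $\pi(q)\in D_j$. This is possible by lemma \ref{u}.
\end{enumerate}
For $z>z_0$ we then have $|b|\leq C_0$, so that
\begin{equation}\label{lip}
|\xi(x,z)-\xi(x,z')|\leq C_0|z-z'|\qquad(z,z'\geq z_0).
\end{equation}

\begin{lem}\label{identity}
For every $y>z_0$,
$$\int_K\int_{z_0}^yA\xi\cdot b\;dz\,dx=-\Phi\,(y-z_0).$$
\end{lem}
\begin{pf}
Let $\varphi$ be equal to $0$ on $[0,z_0]$, equal to $1$ on $[y,\infty)$, and affine in between. On $\Omega$ define
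$$F(q)=\int_0^1\varphi\big(u(q)+\theta h(q)\big)\,d\theta .$$
This function vanishes near every point where $u+h<z_0$, and in particular where $\eta\geq a$. It equals $1$ near $K$, by lemma \ref{u}. Near a point where $u+h\geq z_0$ we have $h=G>0$ and $F=h^{-1}\int_u^{u+h}\varphi$, so $F$ is $C^1$. At such a point, (\ref{slope}) gives
$$\nabla F(q)=\frac{1}{(y-z_0)\,h(q)}\int_{I(q)\cap[z_0,y]}\xi(\pi(q),z)\,dz .$$
In particular $\nabla F$ is bounded. Since $\nabla G/h=b$ at these points,
$$A\nabla G\cdot\nabla F\,(q)=\frac1{y-z_0}\int_{I(q)\cap[z_0,y]}A\xi\cdot b\;dz .$$
At all other points of $\Omega\setminus\{p\}$ both sides vanish. Sum over each fiber, integrate over $K$, and apply lemma \ref{flux}.
\end{pf}

\section{The energy estimate}\label{energy}

For $z,y\geq z_0$ define
$$E(z)=\int_K|\xi(x,z)|^2dx,\qquad S(y)=\sup_{z_0\leq z\leq y}E(z)<\infty .$$
If $A$ were the identity, lemma \ref{identity} would read $E(y)-E(z_0)=-2\Phi(y-z_0)$, which is impossible for large $y$. To handle a varying $A$ we must bound the energy along a plaque by the energy at a constant height.

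\begin{lem}\label{plaque}
Fix $j$, $s\in(0,\epsilon_j]$ and $y>z_0$. For $x\in D_j$ let
$$w_s(x)=\max\big(z_0,\min(y,u(x,s))\big).$$
Then $\int_{D_j}|\xi(x,w_s(x))|^2dx\leq4S(y)$.
\end{lem}
\begin{pf}
Write $w=w_s$, and let $\|\cdot\|$ be the norm of $L^2(D_j)$. The function $w$ is Lipschitz. By (\ref{slope}) with $\theta=0$, its gradient is $\xi(x,w(x))$ where $z_0<w<y$. Elsewhere the gradient vanishes almost everywhere. The mean $\overline w$ lies in $[z_0,y]$. By (\ref{lip}) and (\ref{poincare}),
$$\|\xi(\cdot,w)\|\leq\|\xi(\cdot,\overline w)\|+C_0\|w-\overline w\|\leq S(y)^{1/2}+\tfrac12\|\xi(\cdot,w)\| .$$
The lemma follows.
\end{pf}

\noindent{\it Proof of proposition \ref{exit}.}
Fix $y>z_0$ and $x\in D_j$. The map sending $t$ to the value of $A$ at the point $(x,t)$ of the box is absolutely continuous with respect to $\lambda_j$. So this value is
$$\mathrm{Id}+\int_0^t\dot A_s\,d\lambda_j(s),$$
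with $\dot A_s$ symmetric and of norm at most $1$. For $z\in I(x,t)$, the inequality $s<t$ is equivalent to $z<u(x,s)$. Fubini's theorem and $b=\partial_z\xi$ therefore give
\begin{align*}
\int_{z_0}^y(A-\mathrm{Id})\xi\cdot b\;dz
&=\int_0^{\epsilon_j}\int_{z_0}^{w_s(x)}\dot A_s\xi\cdot\partial_z\xi\;dz\,d\lambda_j(s)\\
&=\frac12\int_0^{\epsilon_j}\Big[\dot A_s\xi\cdot\xi\Big]_{z=z_0}^{z=w_s(x)}d\lambda_j(s).
\end{align*}
The absolute value of this expression is at most
$$\frac12\int_0^{\epsilon_j}\big(|\xi(x,z_0)|^2+|\xi(x,w_s(x))|^2\big)\,d\lambda_j(s).$$
Integrate over $D_j$ and sum over $j$. By lemma \ref{plaque} and (\ref{small}),
$$\left|\int_K\int_{z_0}^y(A-\mathrm{Id})\xi\cdot b\;dz\,dx\right|\leq\frac1{16}\big(E(z_0)+4S(y)\big).$$
On the other hand, $\int_K\int_{z_0}^y\xi\cdot b\;dz\,dx=\frac12(E(y)-E(z_0))$. Lemma \ref{identity} now yields
\begin{equation}\label{final}
E(y)+2\Phi\,(y-z_0)\leq\tfrac98E(z_0)+\tfrac12S(y)\qquad(y\geq z_0).
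\end{equation}
Drop the term containing $\Phi$ and take the supremum over an interval $[z_0,y]$. This gives $S(y)\leq\frac94E(z_0)$. Substituting in (\ref{final}), we find $2\Phi(y-z_0)\leq\frac94E(z_0)$ for all $y>z_0$. This contradicts $\Phi>0$.
\hfill$\square$

\section{End of the proof of the main theorem}\label{end}

\noindent{\it Proof of theorem \ref{brown}.}
A leafwise path that starts off $K$ never meets $K$. If it converges to $K$, it therefore remains, from some integer time on, in the part $\{0<\eta<1\}$ of one collar, which may be taken as thin as we wish. In case (a) of lemma \ref{alternative} no leafwise path can converge to $K$ in this way. In case (b) the event has probability zero, by proposition \ref{exit} and the Markov property.
\hfill$\square$

\medskip
\noindent{\it Proof of theorem \ref{general}.}
Let $m=\inf_Lf$ and $Y=\{q\in\overline L:f(q)=m\}$. The set $Y$ is non-empty. It is a union of leaves by the maximum principle, and it does not contain $L$. Suppose that all its leaves are compact, and let $K$ be one of them.

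The leaf $L$ accumulates on $K$ from some side, so that side has a collar $N$ as in lemma \ref{alternative}(b), with bounded variation. No compact leaf meets $N\setminus K$, so $Y\cap N=K$. Hence there is $\delta>0$ such that $f\geq m+\delta$ on the compact set $\overline L\cap\{\eta=1\}$. Choose $p\in L\cap N$ so near $K$ that $f(p)<m+\delta$. By proposition \ref{exit}, $\tau$ is finite almost surely. Optional stopping for the bounded martingale $f(B_t)$ gives
$$f(p)=E^p[f(B_\tau)]\geq m+\delta,$$
a contradiction. So $Y$ contains a non-compact leaf. The same argument applies to $-f$.
\hfill$\square$

\begin{lem}\label{covered}
Let $\mathcal{F}$ be $\mathbb{R}$-covered or $I$-covered. If the closure of a leaf $L$ contains leaves $L_0$ and $L_1$ with disjoint closures, then $L_0$ and $L_1$ are compact.
\end{lem}
\begin{pf}
The group $\Gamma=\pi_1(M)$ acts on the leaf space $\mathcal{H}$ of the lifted foliation, which is an interval. The closures of $L_0$ and $L_1$ correspond to disjoint closed invariant sets $Y_0,Y_1\subset\mathcal{H}$. Let $t\in\mathcal{H}$ be a lift of $L$. Its orbit accumulates on every point of $Y_0\cup Y_1$, so $t$ belongs to neither set. Let $J$ be the component of $\mathcal{H}\setminus(Y_0\cup Y_1)$ containing $t$.

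Take $y\in Y_0$, and let $V$ be an interval, open in $\mathcal{H}$, that contains $y$ and misses $Y_1$. Some translate of $J$ meets $V$. It does not contain $y$, so it has an endpoint in $V$, which must lie in $Y_0$. Thus $J$ has an endpoint in $Y_0$. By symmetry its other endpoint is in $Y_1$.

It follows that every translate of $J$ has an endpoint outside $V$. Distinct translates are disjoint, so at most two of them meet $V$. Each point of $Y_0\cap V$ is a limit of the orbit of $t$, and is therefore an endpoint of one of these two. So $Y_0$ is discrete, and each of its subsets is closed in $\mathcal{H}$. In particular $L_0$ is a closed subset of $M$, and a closed leaf of a compact foliated manifold is a compact leaf. The same holds for $L_1$.
\end{pf}

\noindent{\it Proof of theorem \ref{main}.}
Suppose that a leafwise harmonic function is not constant on a leaf $L$. By theorem \ref{general} it takes different constant values on two non-compact leaves in $\overline L$. These leaves have disjoint closures, which contradicts lemma \ref{covered}.
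\hfill$\square$

\section{A foliation with an oscillating metric}\label{construction}

We turn to theorem \ref{example}. The idea is to let the metric oscillate in step with the direction in which the leaves are tilted, so that the error term of section \ref{energy} accumulates with a definite sign.

From now on $\nabla$, $\dv$, $\cdot$ and $dx$ refer to the hyperbolic metric of $\Sigma$, which is also used to identify $1$-forms with vector fields. Choose two disjoint simple closed curves that are independent in homology, and closed $1$-forms $\nu_1,\nu_2$ dual to them, supported in disjoint annuli. Any two forms in the span $W$ of $\nu_1,\nu_2$ have zero wedge product. Take a basis $\alpha_1,\alpha_2$ of $W$ whose harmonic representatives $\omega_1,\omega_2$ are orthonormal in $L^2$, and put
$$\alpha_\theta=\cos\theta\,\alpha_1+\sin\theta\,\alpha_2 .$$

Let $\Lambda$ be the trace-free part of $\frac12(\omega_1\otimes\omega_2+\omega_2\otimes\omega_1)$. It is non-zero wherever $\omega_1$ and $\omega_2$ are both non-zero, since the symmetric product then has non-positive determinant and does not vanish. Let $A_s=\exp(s\Lambda)$, and let $\gamma_s$ be the metric $\gamma_s(v,v)=A_s^{-1}v\cdot v$. It has area form $dx$ and Laplacian $\dv(A_s\nabla\,\cdot\,)$.

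For $\alpha\in W$ let $\alpha^s$ be the $\gamma_s$-harmonic form cohomologous to $\alpha$, so that $\dv(A_s\alpha^s)=0$. It depends smoothly on $s$. Define an inner product on $W$ by
\begin{equation}\label{Q}
Q_s(\alpha,\tilde\alpha)=\int_\Sigma A_s\alpha^s\cdot\tilde\alpha^s\,dx=\int_\Sigma A_s\alpha^s\cdot\tilde\alpha\,dx .
\end{equation}
The $s$-derivative of $\alpha^s$ is exact, so $\partial_sQ_s(\alpha_i,\alpha_j)=\int\Lambda\omega_i\cdot\omega_j\,dx$ at $s=0$. Hence the function $r(s,\theta)=\partial_s\log Q_s(\alpha_\theta,\alpha_\theta)$ satisfies
\begin{equation}\label{r}
r(0,\theta)=r_0+r_1\cos2\theta+r_2\sin2\theta,\qquad r_2=\int_\Sigma|\Lambda|^2dx>0,
\end{equation}
for constants $r_0,r_1,r_2$.

Let $y$ be the coordinate on $I$. We choose smooth functions $X>0$, $\theta$ and $s$ on $(0,1)$. For small $y$ they are
$$X=e^{-1/y},\qquad\theta=e^{1/\sqrt y},\qquad s=-\delta\cos2\theta,\quad\text{where }\delta=y^{-3/2}e^{-1/\sqrt y}.$$
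Near $1$ they are determined by $X(1-y)=X(y)$, $\theta(1-y)=\theta(y)+\pi$ and $s(1-y)=s(y)$. We cut off $s$ so that it is supported close to the two ends, and set $s(0)=s(1)=0$. Note that $\delta$ and $\delta'$ tend to zero faster than any power of $y$, and that near $0$
\begin{equation}\label{sprime}
2\delta\theta'=-y^{-3},\qquad s'=-y^{-3}\sin2\theta+O(1).
\end{equation}

The foliation $\mathcal{F}$ of $M=\Sigma\times I$ is defined by
$$dy=X(y)\,\alpha_{\theta(y)},$$
and its leaves are given the metric $\gamma_{s(y)}$ by projection to $\Sigma$. The equation is integrable, because the forms in $W$ are closed and have zero wedge products. The reflection $y\mapsto1-y$ carries the foliation and metric near one boundary component to those near the other.

Call a smooth function or tensor on $\Sigma\times(0,y_0]$ {\em tame} if each of its partial derivatives, of any order including zero, is $O(e^{c/\sqrt y})$ for some $c$ depending on the derivative. Tame functions form an algebra closed under differentiation. It contains $\theta$, $s$, $X'/X$, and every smooth function of $(x,s,\theta)$ that is periodic in $\theta$. The product of $X$ with a tame function extends smoothly to $y=0$ and vanishes there to infinite order.

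\begin{lem}\label{properties}
The foliation is smooth and $I$-covered, and every interior leaf accumulates on both boundary leaves. If the support of $s$ is close enough to the ends, assertions 1 and 2 of theorem \ref{example} hold.
\end{lem}
\begin{pf}
The form $X\alpha_\theta$ is smooth on $M$ and vanishes to infinite order on $\partial M$. So $\mathcal{F}$ is smooth, tangent to the boundary and transverse to the fibers. Its lift to the universal cover is a product, so it is $I$-covered.

Write $X\alpha_\theta=a_1(y)\nu_1+a_2(y)\nu_2$. The holonomy of a suitably oriented loop that crosses the $i$-th annulus once and misses the other is the time-one map of $a_i(y)\partial_y$. These two maps have no common fixed point in $(0,1)$. The infimum and supremum of an orbit are common fixed points, so every interior orbit accumulates on $0$ and $1$.

Every leafwise derivative of $s$ of positive order is the product of $X$ with a tame function, and so tends to zero at the boundary. Cutting off $s$ at scale $y_1$ introduces only factors $O(y^{-k})$, uniformly in $y_1$. So for small $y_1$ the metric of the leaves is $C^2$-close along leaves to the hyperbolic metric, which gives assertion 2.

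It remains to see that $s$ is H\"older. Let $0<\mu<1$, and let $y$ and $y+d$ be small, with $d>0$. If $y\geq d^{\mu/3}$, then (\ref{sprime}) gives $|s(y+d)-s(y)|\leq Cd^{1-\mu}$. Otherwise both points lie in $[0,2d^{\mu/3}]$, where $|s|\leq\delta\leq C_\mu d$.
\end{pf}

\section{A barrier at the boundary}\label{barrier}

\begin{lem}\label{super}
For some $y_2>0$ there is a continuous function $V$ on $\Sigma\times[0,y_2]$ that vanishes for $y=0$, and is positive and superharmonic on leaves for $y>0$.
\end{lem}
\begin{pf}
We work on an interval $(0,y_0]$ where the explicit formulas hold. Write $\alpha=\alpha_{\theta(y)}$, $A=A_{s(y)}$ and $r=r(s(y),\theta(y))$. Let $\omega=\alpha+\nabla\chi$ be the $\gamma_{s(y)}$-harmonic representative of $\alpha$, with $\chi$ of mean zero, and let $\sigma(y)=Q_{s(y)}(\alpha,\alpha)$. The function $\chi$ is bounded and tame, and $\sigma\to1$ as $y\to0$. The leafwise Laplacian is
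$$\Delta V=\Dv(A\,DV),\qquad DV=\nabla V+X\alpha\,\partial_yV,\qquad\Dv Z=\dv Z+X\alpha\cdot\partial_yZ .$$
Define
$$\kappa=-1-\frac{\sigma'}{2\sigma}-\frac{s'r}2,\qquad\psi(y)=\exp\Big(-\int_y^{y_0}\kappa\Big).$$
Then $\kappa$ is tame and $\psi'=\kappa\psi$.

We first estimate $\psi$. By (\ref{r}) and (\ref{sprime}),
$$s'r=-y^{-3}\big(\tfrac12r_2+P(\theta)\big)+O(1),$$
where $P$ is a trigonometric polynomial of mean zero. Since $-y^{-3}=2\delta\theta'$, integration by parts shows that the integral of $y^{-3}P(\theta)$ over $[y,y_0]$ is bounded. Therefore
\begin{equation}\label{psi}
\log\psi(y)=\frac12\int_y^{y_0}s'r+O(1)=-\frac{r_2}{8y^2}+O(1).
\end{equation}
In particular $\varphi(y)=\int_0^y\psi/X$ is finite and tends to zero with $y$. By (\ref{psi}), $\log(\psi/X)$ varies by a bounded amount on $[y-y^3,y]$. So $\varphi\geq cy^3\psi/X$, and $\psi=o(\varphi)$.

We look for $V$ in the form
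$$V=\varphi+\psi\chi+X\psi\rho,$$
with $\rho$ tame. For any such $\rho$ we have $V=\varphi\,(1+o(1))$ uniformly on $\Sigma$. So $V$ is positive for small $y$ and extends continuously by $0$ to $y=0$. Since $X\varphi'=\psi$,
$$DV=\psi\,\omega+X\psi\,(Z+\nabla\rho)+X^2\psi\,T_1,\qquad Z=(\kappa\chi+\partial_y\chi)\,\alpha,$$
with $T_1$ tame. Using $\dv(A\omega)=0$ we obtain
\begin{equation}\label{laplace}
\Delta V=X\psi\,\big(R+\dv(A\nabla\rho)+XT_2\big),
\end{equation}
where $T_2$ is tame and
$$R=\alpha\cdot\big(\kappa A\omega+\partial_y(A\omega)\big)+\dv(AZ).$$

We compute the integral of $R$ over $\Sigma$. Differentiating (\ref{Q}) with $\tilde\alpha$ held fixed gives
$$\int_\Sigma\alpha\cdot\partial_y(A\omega)\,dx=s'r\sigma+Q_s(\alpha,\partial_y\alpha),$$
while $\sigma'=s'r\sigma+2Q_s(\alpha,\partial_y\alpha)$. Hence
$$\int_\Sigma R\,dx=\kappa\sigma+\tfrac12\sigma'+\tfrac12s'r\sigma=-\sigma .$$
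For each $y$ we can therefore solve
$$\dv(A\nabla\rho)=-R-\frac{\sigma}{\mathrm{area}(\Sigma)}$$
with $\rho$ of mean zero. The function $R$ is a finite sum of products of a tame function of $y$ with a smooth function of $(x,s,\theta)$ periodic in $\theta$. The inverse of $\dv(A_s\nabla\,\cdot\,)$ on functions of mean zero depends smoothly on $s$. So $\rho$ has the same form as $R$, and is tame. Now (\ref{laplace}) becomes
$$\Delta V=X\psi\Big(-\frac{\sigma}{\mathrm{area}(\Sigma)}+XT_2\Big),$$
which is negative for small $y$.
\end{pf}

\noindent{\it Proof of theorem \ref{example}.}
In view of lemma \ref{properties}, it remains to construct the harmonic function. Take $V$ from lemma \ref{super}, with $y_2<1/2$, and rescale it so that $V>1$ on $\{y=y_2\}$. Let $w=\min(1,V)$ for $y\leq y_2$, and $w=1$ elsewhere. Then $w$ is continuous on $M$ and superharmonic on leaves. By the reflection symmetry near the boundary, $v(x,y)=1-w(x,1-y)$ is subharmonic on leaves. We have $v\leq w$, and both functions equal $i$ on $\Sigma\times\{i\}$ for $i=0,1$.

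As $t\to\infty$, the continuous functions $D_tw$ decrease to an upper semicontinuous function $f^+$, and the functions $D_tv$ increase to a lower semicontinuous function $f^-$. Both limits are fixed by the semigroup, so they are harmonic on each leaf, and
$$v\leq f^-\leq f^+\leq w .$$
The upper semicontinuous function $f^+-f^-$ attains its maximum on $M$. By the maximum principle it equals that maximum on a whole leaf. The closure of this leaf meets $\partial M$, where $w-v$ vanishes, so the maximum is zero.

Thus $f=f^+=f^-$ is continuous and leafwise harmonic, and equals $i$ on $\Sigma\times\{i\}$. Every interior leaf accumulates on both boundary leaves, so $f$ is constant on none of them.

Finally, double $M$ along its boundary. The doubled foliation is smooth because $X\alpha_\theta$ vanishes to infinite order there. It is transverse to the circles of $\Sigma\times S^1$, hence $\mathbb{R}$-covered. The metric and the function $f$ extend by reflection.
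\hfill$\square$

\medskip
Harmonic functions on a surface depend only on its conformal structure. By Candel's uniformization theorem \cite{C1}, the metric in this example can be replaced by a conformal one of constant curvature $-1$ on all leaves, still continuous on $M$. So the Liouville property can fail for a smooth $\mathbb{R}$-covered foliation by hyperbolic surfaces.

\end{document}
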